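\documentclass[a4paper,11pt]{amsart}

\usepackage[top=3.3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\tc}{{\rm TC}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\secat}{{\rm secat}}
\newcommand{\fH}{\langle H\rangle}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\Sym}{\mathfrak{S}_3}
\newcommand{\Fil}{\mathcal{R}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

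\begin{document}

\title[Sectional category and Adamson dimension]{On the optimal bound for the sectional category of subgroup inclusions in terms of Adamson dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\l{}aszczyk, Carrasquel-Vera and Espinosa Baro characterized the sectional category of a subgroup inclusion $H\hookrightarrow G$ through the skeleta of a classifying space, and asked how it relates to the Adamson dimension $\cd\,[G:H]$. We determine its largest possible value for all prescribed bounds on $\cd\,[G:H]$ and $\cd\,G$. It exceeds $\cd\,[G:H]$ by at most $\log_2\cd\,G$, and a logarithmic excess does occur.
\end{abstract}

\maketitle

\section*{Introduction}

Following Schwarz \cite{Schwarz}, one says that a fibration has \textit{sectional category} at most $n$ if its base is a union of $n+1$ open sets over each of which there is a section. For a subgroup $H$ of a discrete group $G$, the sectional category of the covering $K(H,1)\to K(G,1)$ is denoted by $\secat(H\hookrightarrow G)$. If $H$ is trivial, this is the Lusternik--Schnirelmann category of $K(G,1)$, which the Eilenberg--Ganea theorem relates to the cohomological dimension $\cd\,G$. If $H$ is the diagonal of $\pi\times\pi$, it is Farber's \textit{topological complexity} $\tc(\pi)$ \cite{Farber}.

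The general case was taken up by B\l{}aszczyk, Carrasquel-Vera and Espinosa Baro \cite{BCE}. Their main theorem extends work of Farber, Grant, Lupton and Oprea \cite{FGLO}, and was obtained independently in \cite{CLM}. It says that $\secat(H\hookrightarrow G)\le n$ exactly when the canonical map $\rho\colon EG\to E_{\fH}G$ can be equivariantly compressed into the $n$-skeleton. Here $E_{\fH}G$ is the classifying space for the family of subgroups subconjugate to $H$. In particular
\[\secat(H\hookrightarrow G)\le\dim E_{\fH}G .\]
The same paper brings in the \textit{Adamson dimension} $\cd\,[G:H]$. This invariant of $G$-modules never exceeds $\dim E_{\fH}G$ and is easier to handle. The authors leave open whether, and how, it bounds the sectional category \cite[Section 3]{BCE}.

Later work has given new lower bounds for $\secat(H\hookrightarrow G)$ \cite{EFMO}, and has extended the canonical classes of \cite{BCE} to families of subgroups and to bounded cohomology \cite{EM}. Grant, Li, Meir and Patchkoria \cite{GLMP} showed that $\cd\,[G:H]$ can be $1$ while every model of $E_{\fH}G$ has infinite dimension. So a bound in terms of $\cd\,[G:H]$ cannot be derived from the inequality above, and we are not aware of one in the literature.

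This article has two aims. The first is to obtain the compression of $\rho$ from algebraic data alone. For $1\le a\le n$ we prove that
\[\cd\,[G:H]\le a\quad\text{and}\quad\cd\,G\le 2^{\,n-a+1}(n-1)+1\qquad\Longrightarrow\qquad\secat(H\hookrightarrow G)\le n .\]
The second is to show that this is optimal for every $a$ and $n$: the implication fails as soon as $\cd\,G$ is allowed to be one larger, even for groups with a finite $K(G,1)$. For instance, among pairs of Adamson dimension one, the values $2,3,4,5$ of the sectional category first occur in cohomological dimensions $2,6,18,50$. It also follows that $\cd\,[G:H]$ by itself gives no upper bound at all.

Several ideas come from elsewhere. The case $n=a$ of the implication uses transfers and a desuspension in the stable range, a familiar method (compare \cite{Ozaydin,KW,VK}). To leave that range we iterate the fibre of the stabilization map, in the spirit of \cite{BK,Carlsson}. Subgroups of coprime indices are used to lower the Adamson dimension in \cite{LN,GLMP}. Our obstruction is a version, for skeleta of $EG$, of Smith-theoretic dimension estimates for contractible complexes \cite{LearyVF,LN}. Its non-quantitative form belongs to the circle of the Sullivan conjecture \cite{Miller,Carlsson,Lannes}, which was applied to a relative of sectional category in \cite{KnW}. We obtain the exact dimension from the Tate-valued Frobenius of Nikolaus and Scholze \cite{NS}. For the connection between this map and the Sullivan conjecture see \cite{Yuan}.\medskip

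\noindent\textbf{Notation.} A group is \textit{geometrically finite} if it has a finite $K(G,1)$. We write $\mZ_2$ for the group of order two and $\Sym$ for the symmetric group on three letters. A \textit{Borel $G$-space} or \textit{Borel $G$-spectrum} is a functor from $BG$ to the $\infty$-category of spaces or spectra. Equivalences, connectivity and homology refer to the underlying objects. A homotopy fixed point of a $G$-CW complex $Y$ is the same as a $G$-map $EG\to Y$. We write $\mS$ for the sphere spectrum, $\mS[X]=\Sigma^\infty_+X$, and $\widetilde\mS[X]$ for the fibre of the augmentation $\varepsilon\colon\mS[X]\to\mS$.

\section{An upper bound for the sectional category of subgroup inclusions}\label{sec:upper}

For a non-empty $G$-set $S$, let $E(S)$ be the $\Delta$-complex whose $m$-simplices are the elements of $S^{m+1}$, and let $E(S)_m$ be its $m$-skeleton. The fixed set $E(S)^K=E(S^K)$ of a subgroup $K$ is empty or contractible. Hence $E(G/H)$ is a model for $E_{\fH}G$, and $E(S)_m$ is $(m-1)$-connected. Any two $G$-maps $EG\to E_{\fH}G$ are $G$-homotopic, so the main theorem of \cite{BCE} takes the following form.

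\begin{theorem}[{\cite[Theorem 1.2]{BCE}}]\label{thm:BCE}
We have $\secat(H\hookrightarrow G)\le n$ if and only if there is a $G$-map $EG\to E(G/H)_n$.
\end{theorem}

We also need some relative homological algebra \cite{Hoch}. An exact sequence of $G$-modules is \textit{$(G,H)$-exact} if it splits over $H$. A module is \textit{$(G,H)$-projective} if it has the lifting property for epimorphisms that split over $H$. Direct summands of modules induced from $H$ have this property. Resolutions of this kind define functors $\Ext^*_{(G,H)}$, with long exact sequences for short $(G,H)$-exact sequences. The number $\cd\,[G:H]$ is the least length of a $(G,H)$-projective resolution of $\mZ$. Equivalently, it is the top degree in which $\Ext^*_{(G,H)}(\mZ,-)$ is non-zero. The cellular chain complex $C_m=\mZ[(G/H)^{m+1}]$ of $E(G/H)$ is a $(G,H)$-projective resolution of $\mZ$. Note that $\cd\,[G:H]=0$ only for $H=G$, because the augmentation $\mZ[G/H]\to\mZ$ does not split otherwise.

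\subsection{The optimal bound for $\secat(H\hookrightarrow G)$}

For integers $1\le a\le n$ put
\[b(a,n)=2^{\,n-a+1}(n-1)+1 .\]
The following is our main result.

\begin{theorem}\label{thm:main}
Let $1\le a\le n$.
\begin{enumerate}
\item If $\cd\,[G:H]\le a$ and $\cd\,G\le b(a,n)$, then $\rho\colon EG\to E_{\fH}G$ factors up to $G$-homotopy through the $n$-skeleton. Hence $\secat(H\hookrightarrow G)\le n$.
\item There are a geometrically finite group $G$ and a subgroup $H$ with
\[\cd\,[G:H]=a,\qquad\cd\,G=b(a,n)+1,\qquad\secat(H\hookrightarrow G)=n+1 .\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:max}
Let $1\le a\le d$. The largest value of $\secat(H\hookrightarrow G)$ among pairs with $\cd\,[G:H]\le a$ and $\cd\,G\le d$ is the least $n\ge a$ such that $b(a,n)\ge d$. Moreover, for every non-trivial group $G$ of finite cohomological dimension and every subgroup $H$,
\[\secat(H\hookrightarrow G)\le\cd\,[G:H]+\lfloor\log_2\cd\,G\rfloor .\]
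\end{corollary}

\begin{proof}
The least such $n$ is an upper bound by part (1). If $n>a$, then $d\ge b(a,n-1)+1$, and the value $n$ is attained by part (2). If $n=a$, it is attained by the trivial subgroup of $\mZ^a$. The last claim follows from $b(a,a+\lfloor\log_2d\rfloor)\ge d$, which holds for all $a,d\ge1$.
\end{proof}

The rest of this section proves part (1). Part (2) is postponed to Subsection \ref{sub:pairs}.

\subsection{Stable splittings of the skeleta}

\begin{lemma}\label{lem:transfer}
Let $A$ and $B$ be $G$-sets. Every $G$-homomorphism $\mZ[A]\to\mZ[B]$ is induced on homology by a map of Borel $G$-spectra $\mS[A]\to\mS[B]$.
\end{lemma}

\begin{proof}
It is enough to treat $A=G/K$. By adjunction, we must show that the homomorphism $\pi_0(\mS[B]^{hK})\to\mZ[B]^K$ is onto. Its target is generated by the sums over the finite $K$-orbits $O\subseteq B$. Such a sum is the image of the $K$-equivariant diagonal map $\mS\to\prod_O\mS\simeq\mS[O]\to\mS[B]$.
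\end{proof}

Write $Y_m=E(G/H)_m$, and let $A_m=(G/H)^{m+1}$ be the set of $m$-cells.

\begin{proposition}\label{prop:stable}
Let $m\ge\max\{1,\cd\,[G:H]\}$. In the category of Borel $G$-spectra,
\begin{enumerate}
\item the augmentation $\varepsilon\colon\mS[Y_m]\to\mS$ has a section;
\item the map $\mS[Y_m]\to\mS[Y_{m+1}]$ factors through $\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z_m\subseteq C_m$ be the module of cycles. Since $\Ext^{m+1}_{(G,H)}(\mZ,Z_m)=0$, the cocycle $\partial\colon C_{m+1}\to Z_m$ is a coboundary. This means that there is a $G$-linear retraction $C_m\to Z_m$. As $C_m$ is $(G,H)$-projective and $\partial\colon C_{m+1}\to Z_m$ splits over $H$, the retraction lifts to a $G$-homomorphism $h\colon C_m\to C_{m+1}$. Thus $\partial h$ is the identity on $Z_m$. Realize $h$ by a map $\tilde h\colon\mS[A_m]\to\mS[A_{m+1}]$, using Lemma \ref{lem:transfer}.

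Consider the composite
\[\widetilde\mS[Y_m]\xrightarrow{\ i\ }\mS[Y_m]\xrightarrow{\ \gamma\ }\Sigma^m\mS[A_m]\xrightarrow{\ \Sigma^m\tilde h\ }\Sigma^m\mS[A_{m+1}]\xrightarrow{\ \alpha\ }\widetilde\mS[Y_m].\]
Here $i$ is the canonical map and $\gamma$ collapses $Y_{m-1}$. The map $\alpha$ is induced by the attaching map $A_{m+1}\times\partial\Delta^{m+1}\to Y_m$, through the identification $\Sigma^m\mS[A_{m+1}]\simeq\mS[A_{m+1}]\otimes\widetilde\mS[\partial\Delta^{m+1}]$. The connective spectrum $\widetilde\mS[Y_m]$ has homology $Z_m$ in degree $m$ and no other homology. On $Z_m$ the composite induces $\partial h=\mathrm{id}$, so it is an equivalence.

It follows that $i$ has a left inverse. The cofibre sequence $\widetilde\mS[Y_m]\to\mS[Y_m]\to\mS$ therefore splits, which proves (1). It also follows that $\alpha$ has a right inverse. The composite of $\alpha$ with $\widetilde\mS[Y_m]\to\mS[Y_{m+1}]$ is null, because it factors through $\mS[A_{m+1}]\otimes\widetilde\mS[\Delta^{m+1}]\simeq0$. Hence $\widetilde\mS[Y_m]\to\mS[Y_{m+1}]$ is itself null, which proves (2).
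\end{proof}

\subsection{Doubling the connectivity}

For a connected Borel $G$-space $W$, we say that a map $\sigma\colon\mS\to\mS[W]$ of Borel $G$-spectra has \textit{degree one} if it sends $1$ to the class of a point in $H_0(W)$.

\begin{lemma}\label{lem:double}
Let $W$ be a $c$-connected Borel $G$-space, $c\ge1$, and let $\sigma\colon\mS\to\mS[W]$ have degree one. There is a $2c$-connected Borel $G$-space $W'$, with a map $W'\to W$, such that every map $f\colon X\to W$ with $\mS[f]\simeq\sigma\circ\varepsilon$ lifts to $W'$.
\end{lemma}

\begin{proof}
Let $C$ be the cofibre of $\sigma$. Let $W'$ be the fibre over $0$ of the map $W\to\Omega^\infty C$ adjoint to $\mS[W]\to C$. If $\mS[f]\simeq\sigma\circ\varepsilon$, then $\mS[X]\to C$ is null, so $f$ lifts.

After forgetting the action, $\sigma$ is homotopic to the map induced by a base point of $W$. So $W\to\Omega^\infty C$ is the stabilization map $W\to\Omega^\infty\Sigma^\infty W$. By the Freudenthal theorem it is bijective on $\pi_i$ for $i\le2c$ and surjective on $\pi_{2c+1}$. Its fibre is therefore $2c$-connected.
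\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
If $n=1$, then $\cd\,G\le1$. By the Stallings--Swan theorem $EG$ can be taken to be a tree, and cellular approximation gives the claim. Let $n\ge2$.

For $0\le j\le n-a$ we construct a $2^j(n-1)$-connected Borel $G$-space $W_j$ together with maps
\[Y_{n-j}\xrightarrow{\ f_j\ }W_j\longrightarrow Y_n .\]
Start with $W_0=Y_n$ and the identity maps. Suppose that $j<n-a$ and that $W_j$ has been constructed. Let $f$ be the restriction of $f_j$ to $Y_{n-j-1}$. Since $n-j-1\ge a$, Proposition \ref{prop:stable}(2) shows that $\mS[f]\simeq\sigma\circ\varepsilon$ for some $\sigma\colon\mS\to\mS[W_j]$. Evaluating on a point of $Y_{n-j-1}$ shows that $\sigma$ has degree one. Lemma \ref{lem:double} now provides $W_{j+1}\to W_j$ and a lift $f_{j+1}$ of $f$.

At the last stage we have $f_{n-a}\colon Y_a\to W_{n-a}$. Compose $\mS[f_{n-a}]$ with the section given by Proposition \ref{prop:stable}(1). This is a map $\mS\to\mS[W_{n-a}]$ of degree one, so Lemma \ref{lem:double} applies once more. It yields a Borel $G$-space $W$ which maps to $Y_n$ and is $(b(a,n)-1)$-connected.

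The obstructions to a homotopy fixed point of $W$ lie in the groups $H^{i+1}(G,\pi_iW)$ with $i\ge b(a,n)$. These vanish since $\cd\,G\le b(a,n)$. Hence $W$ has a homotopy fixed point, and so does $Y_n$. Now apply Theorem \ref{thm:BCE}.
\end{proof}

\section{An obstruction to equivariant maps}

Fix $1\le a\le n$ and put
\[r=n-a+1,\qquad Q=\Sym^{\,r},\qquad\Gamma=\mZ^a,\qquad d=b(a,n)+1=2^r(n-1)+2 .\]
The examples in Theorem \ref{thm:main}(2) will come from the following statement, which we prove first.

\begin{theorem}\label{thm:obstruction}
Let $Y$ be an $(n-1)$-connected $n$-dimensional $(Q\times\Gamma)$-CW complex. Suppose that $\Gamma$ acts freely, and that none of the $r$ factors $\Sym$ of $Q$ has a fixed point in $Y$. Then there is no equivariant map from the $d$-skeleton of $E(Q\times\Gamma)$ to $Y$.
\end{theorem}

Let $k$ be the field with two elements, which we identify with its Eilenberg--MacLane spectrum. We write $C^*(X)$ for the $E_\infty$-ring of $k$-valued cochains on $X$, so that $\pi_{-i}C^*(X)=H^i(X;k)$.

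\subsection{Review of the Tate-valued Frobenius}

By a \textit{filtered ring} we mean a lax symmetric monoidal functor $F$ from the ordered monoid $(\mN,\le,+)$ to spectra. It consists of a sequence $F_0\to F_1\to\cdots$ with coherently commutative products $F_i\otimes F_j\to F_{i+j}$. Let $\Fil$ be the $\infty$-category of filtered rings, and $\Fil^{BK}$ that of filtered rings with an action of a group $K$. An $E_\infty$-ring is regarded as a constant filtered ring.

We use three standard facts about the Tate construction $M\mapsto M^{t\mZ_2}$ on Borel $\mZ_2$-spectra.
\begin{itemize}
\item It is exact, it vanishes on induced objects, and $k^{t\mZ_2}\neq0$ for the trivial action.
\item It is lax symmetric monoidal \cite[Theorem I.3.1]{NS}.
\item There is a lax symmetric monoidal transformation $\Delta\colon M\to(M\otimes M)^{t\mZ_2}$ of functors on spectra, where $\mZ_2$ swaps the factors \cite[Proposition III.3.1]{NS}.
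\end{itemize}
By the second fact, the formula $(\Theta F)_j=(F_{2j})^{t\mZ_2}$ defines a functor $\Theta\colon\Fil^{B\mZ_2}\to\Fil$. It takes constant filtered rings to constant ones. The next lemma is a filtered form of the Frobenius of \cite{NS}. Such forms are treated in general in \cite[Appendix A]{AMMN}.

\begin{lemma}\label{lem:frob}
There is a map of filtered rings $\varphi\colon F\to\Theta F$ which is natural in $F\in\Fil^{B\mZ_2}$, the action on the source being forgotten.
\end{lemma}

\begin{proof}
For $F\in\Fil$, multiplication gives maps $\mu\colon F_j\otimes F_j\to F_{2j}$. These are natural in $F$, lax symmetric monoidal in $j$, and invariant under the swap $\tau$. To see that this holds coherently, extend $F$ to a symmetric monoidal functor on the monoidal envelope of $\mN$. The envelope is an ordinary category, whose objects are finite families of natural numbers. The morphisms $(j,j)\to(2j)$ in it form a swap-invariant lax symmetric monoidal transformation, and $\mu$ is its image.

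Now let $\mZ_2=\langle s\rangle$ act on $F$. By naturality, $\mu$ is equivariant when the generator acts by $\tau(s\otimes s)$ on the source and by $s$ on the target. The group $\mZ_2\wr\mZ_2$ acts on the lax symmetric monoidal functor $j\mapsto F_j\otimes F_j$, and in this group $1\otimes s$ conjugates $\tau$ to $\tau(s\otimes s)$. Hence $\mu'=\mu\circ(1\otimes s)$ is equivariant for $\tau$ on the source and $s$ on the target. Put $\varphi=(\mu')^{t\mZ_2}\circ\Delta$.
\end{proof}

\subsection{A cube of Tate constructions}

Fix two distinct transpositions $s,s'\in\Sym$. They generate $\Sym$. Let $P$ be the poset $\{s\leftarrow1\to s'\}$. For $F\in\Fil^{B\Sym}$, restriction to $\langle s\rangle$ and to $\langle s'\rangle$ gives a $P$-diagram of filtered rings
\[\Phi F=\big(\Theta_sF\xleftarrow{\ \varphi\ }F\xrightarrow{\ \varphi\ }\Theta_{s'}F\big).\]
Since $\Phi$ is a functor, an action of another group on $F$ that commutes with $\Sym$ passes to $\Phi F$. So if $F\in\Fil^{B(Q\times\Gamma)}$, we can apply $\Phi$ to the $r$ factors of $Q$ one after another. We obtain a $P^r$-diagram $\Phi^rF$ in $\Fil^{B\Gamma}$, with value $F$ at the initial vertex. Take the terms of filtration $1$ and define the spectrum
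\[L(F)=\Big(\colim_{P^r}\,(\Phi^rF)_1\Big)^{h\Gamma}.\]
The initial vertex gives a natural map $\iota\colon(F_1)^{h\Gamma}\to L(F)$.

At a vertex with $i$ coordinates different from $1$, the spectrum $(\Phi^rF)_1$ is an $i$-fold iterated Tate construction of $F_{2^i}$. Consequently:
\begin{equation}\label{eq:weights}
\text{if $F_j\to F'_j$ is an equivalence for $1\le j\le2^r$, then so is $L(F)\to L(F')$.}
\end{equation}

Give $k$ the trivial action, and let $\theta$ be the generator of $\pi_{-a}(k^{h\Gamma})=H^a(\Gamma,k)$.

\begin{lemma}\label{lem:nonzero}
The class $\iota(\theta)\in\pi_{-a}L(k)$ is non-zero.
\end{lemma}

\begin{proof}
If $R$ has the trivial action, the two arrows of $\Phi R$ are the same map $\varphi\colon R\to\Theta R$. So $\Phi R$ maps naturally to the constant diagram with value $\Theta R$. By iteration, $\Phi^rk$ maps to the constant diagram with value $R_r$, where $R_0=k$ and $R_{i+1}=(R_i)^{t\mZ_2}$, and all actions are trivial. At the initial vertex this is a map of $E_\infty$-rings $k\to R_r$. As $P^r$ is contractible, we get a map $L(k)\to(R_r)^{h\Gamma}$ whose composite with $\iota$ is induced by $k\to R_r$.

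Each $R_i$ is a $k$-algebra by means of the maps $\varphi$. If $R_i\ne0$, then $k\to R_i$ has a left inverse as a map of $k$-modules. In that case $k^{t\mZ_2}$ is a retract of $R_{i+1}$, and $R_{i+1}\neq0$. By induction $k\to R_r$ has a left inverse, and so does $k^{h\Gamma}\to(R_r)^{h\Gamma}$.
\end{proof}

\begin{lemma}\label{lem:zero}
For $Y$ as in Theorem \ref{thm:obstruction}, the map $\iota\colon C^*(Y)^{h\Gamma}\to L(C^*(Y))$ is zero on $\pi_{-a}$.
\end{lemma}

\begin{proof}
Let $X$ be a finite-dimensional $\Sym$-CW complex. The naturality of $\varphi$ gives a commutative square
\[\begin{tikzcd}
C^*(X)\ar[r,"\varphi"]\ar[d]&\Theta_sC^*(X)\ar[d,"\simeq"]\\
C^*(X^s)\ar[r,"\varphi"]&\Theta_sC^*(X^s).
\end{tikzcd}\]
The right-hand map is an equivalence, since the skeleta give a finite filtration of $C^*(X,X^s)$ with induced quotients. Inverting it, and doing the same for $s'$, we obtain a map of $P$-diagrams of filtered rings
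\[\big(C^*(X^s)\leftarrow C^*(X)\to C^*(X^{s'})\big)\longrightarrow\Phi C^*(X).\]
It is natural in $X$ and is the identity at the initial vertex.

For $p=(p_1,\dots,p_r)\in P^r$, let $Y^p$ be the common fixed set of the elements $p_i$, where $p_i$ is taken in the $i$-th factor of $Q$. Fixed sets for one factor are finite-dimensional complexes acted on by the other factors and by $\Gamma$. We can therefore apply the preceding map to each factor in turn. This gives a $\Gamma$-equivariant map from the diagram $p\mapsto C^*(Y^p)$ to $\Phi^rC^*(Y)$, which is the identity at the initial vertex. Hence $\iota$ factors through $\big(\colim_pC^*(Y^p)\big)^{h\Gamma}$.

For disjoint subcomplexes $X',X''$ of a complex $X$, the pushout of $C^*(X')\leftarrow C^*(X)\to C^*(X'')$ is naturally $\Sigma C^*(X,X'\cup X'')$. The same holds relative to a further subcomplex. Let $s_i,s_i'$ be the copies of $s,s'$ in the $i$-th factor. By hypothesis $Y^{s_i}$ and $Y^{s_i'}$ are disjoint. Taking the colimit one variable at a time, we find
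\[\colim_pC^*(Y^p)\simeq\Sigma^rC^*(Y,Y'),\qquad Y'=\bigcup_{i=1}^r\big(Y^{s_i}\cup Y^{s_i'}\big).\]
Since $\Gamma$ acts freely, $\pi_{-a}$ of the homotopy fixed points of this spectrum is $H^{a+r}(Y/\Gamma,Y'/\Gamma;k)$. This group vanishes because $\dim Y=a+r-1$.
\end{proof}

\subsection{A filtration on the cochains of a Postnikov section}

Let $Y\to\bar Y$ be the Postnikov section of $Y$, formed in Borel $(Q\times\Gamma)$-spaces, which retains the homotopy groups in degrees at most $d-1$. The value of $d$ enters through the next lemma. The filtration in its proof is an instance of Deligne's d\'ecalage.

\begin{lemma}\label{lem:filtration}
There are $F\in\Fil^{B(Q\times\Gamma)}$ and equivariant maps of filtered rings $k\to F\to C^*(\bar Y)$, with composite the unit, such that $F_j\to C^*(\bar Y)\to C^*(Y)$ is an equivalence for $1\le j\le2^r$.
\end{lemma}

\begin{proof}
Let $V$ be the set of vertices of $Y$. For $X=Y$ or $X=\bar Y$, let $N_\bullet X$ be the \v{C}ech nerve of $V\to X$. Thus $N_pX=V\times_X\cdots\times_XV$, with $p+1$ factors and homotopy fibre products. It is a disjoint union, indexed by $V^{p+1}$, of copies of $(\Omega X)^p$. Since $X$ is connected, it is the realization of $N_\bullet X$, and so $C^*(X)\simeq\Tot C^*(N_\bullet X)$.

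Let $\tau^{\le i}$ denote the $(-i)$-connective cover, which keeps the cohomology in degrees at most $i$. Put
\[F_j(X)=\Tot\,\tau^{\le j(n-1)}C^*(N_\bullet X).\]
Connectivities add under tensor products, so the tower of connective covers of an $E_\infty$-ring is a filtered ring, functorially. Hence $F(X)$ is a filtered ring with an action of $Q\times\Gamma$. It comes with maps $k\to F(X)\to C^*(X)$, compatible with $Y\to\bar Y$. We take $F=F(\bar Y)$. Two claims remain, and we may forget the action in proving them.

First, $F_j(\bar Y)\to F_j(Y)$ is an equivalence for $j\le2^r$. The map $Y\to\bar Y$ is $d$-connected, so each map $N_pY\to N_p\bar Y$ is $(d-1)$-connected. It thus induces isomorphisms on cohomology in all degrees up to $d-2=2^r(n-1)$, and the claim follows.

Second, $F_j(Y)\to C^*(Y)$ is an equivalence for $j\ge1$. If $n=1$, then $Y$ is a graph and each $N_pY$ is homotopy discrete, so this is clear. If $n\ge2$, then $Y$ is homotopy equivalent to a wedge of $n$-spheres. By the Bott--Samelson theorem, $H_*(\Omega Y;k)$ is the tensor algebra $T(M)$ on a vector space $M$ concentrated in degree $n-1$.

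As $Y$ is connected, there are maps over $Y$ in both directions between $V$ and a single vertex. Their \v{C}ech nerves are therefore simplicially homotopy equivalent. For a single vertex, the simplicial graded vector space $H_*(N_\bullet Y;k)$ is the bar construction of $T(M)$. Its homology is $\Tor^{T(M)}(k,k)=k\oplus M$, which lies in internal degrees $0$ and $n-1$. By duality, the cochain complex $H^q(N_\bullet Y;k)$ is acyclic for every $q>n-1$. The cofibre of $F_j(Y)\to C^*(Y)$ is computed by a first quadrant spectral sequence whose second page is the cohomology of these complexes for $q>j(n-1)$. So the cofibre is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Suppose that such a map exists. Its composite with $Y\to\bar Y$ extends over $E(Q\times\Gamma)$, because $\pi_i\bar Y=0$ for $i\ge d$. So $\bar Y$ has a homotopy fixed point. Evaluation at this point is an equivariant map of rings $C^*(\bar Y)\to k$, left inverse to the unit.

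With $F$ as in Lemma \ref{lem:filtration}, it follows that $k\to F$ has a left inverse in $\Fil^{B(Q\times\Gamma)}$. Hence $L(k)\to L(F)$ has a left inverse. By \eqref{eq:weights}, the map $L(F)\to L(C^*(Y))$ is an equivalence. Thus, by Lemma \ref{lem:nonzero}, the class $\iota(\theta)$ has non-zero image in $\pi_{-a}L(C^*(Y))$. By the naturality of $\iota$, this image comes from $\pi_{-a}\big(C^*(Y)^{h\Gamma}\big)$. That contradicts Lemma \ref{lem:zero}.
\end{proof}

\subsection{The extremal pairs}\label{sub:pairs}

Let $Q_2$ and $Q_3$ be a Sylow $2$-subgroup and a Sylow $3$-subgroup of $Q$, and put
\[S=(Q\times\Gamma)/Q_2\ \sqcup\ (Q\times\Gamma)/Q_3 .\]
The isotropy groups of $E(S)_n$ are $2$-subgroups or $3$-subgroups of $Q$. So $Y=E(S)_n$ satisfies the hypotheses of Theorem \ref{thm:obstruction}.

To pass to geometrically finite groups we use the following form of the Kan--Thurston theorem; see \cite{Maunder}, or the complex $T_X^\tau$ in \cite[Theorem A]{LearyKT}. For a finite connected simplicial complex $K$ there are a finite aspherical complex $T$ of the same dimension and a map $T\to K$ inducing isomorphisms on homology with all local coefficients on $K$. Such a map is acyclic \cite{HH}. In particular $\pi_1T\to\pi_1K$ is onto with perfect kernel, and any map from $T$ that kills this kernel factors through $K$ up to homotopy.

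\begin{lemma}\label{lem:KT}
There are a group $\Lambda$ with a finite $d$-dimensional $K(\Lambda,1)$ and an epimorphism $q\colon\Lambda\to Q\times\Gamma$ for which no $\Lambda$-map $E\Lambda\to E(S)_n$ exists.
\end{lemma}

\begin{proof}
Take a model of $B(Q\times\Gamma)$ with finite skeleta, and a finite $d$-dimensional simplicial complex $K$ homotopy equivalent to its $d$-skeleton. Since $d\ge2$, we have $\pi_1K=Q\times\Gamma$. Let $T\to K$ be as above, let $\Lambda=\pi_1T$, and let $q$ be the induced epimorphism.

A $\Lambda$-map $E\Lambda\to Y=E(S)_n$ gives a lift of $T\to B(Q\times\Gamma)$ to the Borel construction $Y_{h(Q\times\Gamma)}$. This lift sends the perfect group $\ker q$ into $\pi_1Y$. The latter is free, and trivial if $n\ge2$, so $\ker q$ is killed. The lift therefore factors through a map $K\to Y_{h(Q\times\Gamma)}$. Its composite to $B(Q\times\Gamma)$ induces the identity on fundamental groups, because $q$ is onto. Passing to covers, we get an equivariant map from the $d$-skeleton of $E(Q\times\Gamma)$ to $Y$. This contradicts Theorem \ref{thm:obstruction}.
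\end{proof}

It remains to replace the two orbits of $S$ by a single one. We keep $a$ fixed, let $n$ vary, and write $Q^{(n)}$, $S^{(n)}$, $\Lambda_n$, $q_n$ for the objects above. For $p=2,3$ let $H_{n,p}=q_n^{-1}(Q^{(n)}_p)$, so that $S^{(n)}=\Lambda_n/H_{n,2}\sqcup\Lambda_n/H_{n,3}$.

\begin{proposition}\label{prop:glue}
Let $J$ be a non-empty set of integers $n\ge a$. Let $G$ be the free product of the groups $\Lambda_n*\langle t_n\rangle$ for $n\in J$, where each $\langle t_n\rangle$ is infinite cyclic. Let $H$ be the subgroup generated by all $H_{n,2}$ and $t_nH_{n,3}t_n^{-1}$. Then $\cd\,[G:H]\le a$, and $\secat(H\hookrightarrow G)>n$ for every $n\in J$.
\end{proposition}

\begin{proof}
Consider the following graph of groups. It has a central vertex, whose group is the free product of all the $H_{n,p}$. For each $n\in J$ it has a vertex with group $\Lambda_n$, joined to the central vertex by two edges with groups $H_{n,2}$ and $H_{n,3}$. Eliminating the generators of the central vertex group from the standard presentation shows that the fundamental group is $G$, and that the central vertex group is $H$. Let $\mathcal T$ be the Bass--Serre tree.

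For $g\in G$, the groups $\Lambda_n$ and $gHg^{-1}$ fix distinct vertices of $\mathcal T$. Their intersection fixes the first edge of the path between these vertices. Hence
\begin{equation}\label{eq:stab}
\Lambda_n\cap gHg^{-1}\text{ is conjugate in $\Lambda_n$ to a subgroup of $H_{n,2}$ or of $H_{n,3}$.}
\end{equation}
So there is a $\Lambda_n$-map $G/H\to S^{(n)}$. If $\secat(H\hookrightarrow G)\le n$, then Theorem \ref{thm:BCE} gives a $\Lambda_n$-map $EG\to E(G/H)_n\to E(S^{(n)})_n$. As $EG$ is a model for $E\Lambda_n$, this contradicts Lemma \ref{lem:KT}.

Next we show that $\mZ[G/\Lambda_n]$ has a $(G,H)$-projective resolution of length $a$. Let $D_*\to\mZ$ be a free $\mZ[\Gamma]$-resolution of length $a$. View it as a complex of $\Lambda_n$-modules through $\Lambda_n\to Q^{(n)}\times\Gamma\to\Gamma$. The indices of the two Sylow subgroups of $Q^{(n)}$ are coprime, so the augmentation
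\[\mZ[Q^{(n)}/Q^{(n)}_2]\oplus\mZ[Q^{(n)}/Q^{(n)}_3]\to\mZ\]
splits equivariantly. Thus $\mZ[\Gamma]$ is a direct summand of $\mZ[S^{(n)}]$. The terms of $\Ind_{\Lambda_n}^GD_*$ are therefore summands of direct sums of the modules $\mZ[G/H_{n,p}]$. These are $(G,H)$-projective, since $H_{n,p}$ is subconjugate to $H$. By \eqref{eq:stab}, every group $\Lambda_n\cap gHg^{-1}$ acts trivially on $D_*$, so the resolution $D_*\to\mZ$ splits over it. By the double coset formula, $\Ind_{\Lambda_n}^GD_*\to\mZ[G/\Lambda_n]$ splits over $H$. This is the required resolution.

Finally, the augmented chain complex of $\mathcal T$ is
\[0\to\bigoplus_{n,p}\mZ[G/H_{n,p}]\to\mZ[G/H]\oplus\bigoplus_n\mZ[G/\Lambda_n]\to\mZ\to0 .\]
It is $(G,H)$-exact because $H$ fixes a vertex of $\mathcal T$. The left term is $(G,H)$-projective, and the middle term has a $(G,H)$-projective resolution of length $a$. Since $a\ge1$, the long exact sequence shows that $\Ext^i_{(G,H)}(\mZ,-)=0$ for $i>a$.
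\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Take $J=\{n\}$ in Proposition \ref{prop:glue}. Then $G=\Lambda_n*\mZ$ has a finite $K(G,1)$ of dimension $b(a,n)+1$. Moreover $\cd\,[G:H]\le a$ and $\secat(H\hookrightarrow G)\ge n+1$.

Part (1) forces all three equalities. It rules out $\cd\,G\le b(a,n)$. It gives $\secat(H\hookrightarrow G)\le n+1$, because $b(a,n+1)>b(a,n)$. If $a\ge2$, it rules out $\cd\,[G:H]\le a-1$, because $b(a-1,n)>b(a,n)$. If $a=1$, then $\cd\,[G:H]\ne0$ since $H\ne G$.
\end{proof}

\section{Final remarks on $\secat(H\hookrightarrow G)$}

It is shown in \cite[Section 3]{BCE} that $2\mZ\hookrightarrow\mZ$ has sectional category one and infinite Adamson dimension. The opposite extreme occurs too, so neither invariant is bounded by a function of the other.

\begin{corollary}
There are a countable torsion-free group $G$ and a subgroup $H$ with $\cd\,[G:H]=1$ and $\secat(H\hookrightarrow G)=\infty$.
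\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:glue} with $a=1$ and $J=\{1,2,\dots\}$.
\end{proof}

When $\cd\,G\le2\,\cd\,[G:H]-1$, Theorem \ref{thm:main}(1) gives $\secat(H\hookrightarrow G)\le\cd\,[G:H]$, which is at least as strong as the bound by $\dim E_{\fH}G$. Outside this range either bound may be the better one, and ours may be exact while the other is infinite.

\begin{example}
Let $(G,H)$ be the pair constructed for Theorem \ref{thm:main}(2). Part (1) gives the exact value $n+1$ of its sectional category. On the other hand, let $X$ be any model for $E_{\fH}G$. By \eqref{eq:stab}, the fixed set of $\ker q_n$ in $X$, with the action of one factor $\Sym$, is a classifying space for the family of subgroups of $\Sym$ of prime power order. No such space has finite dimension \cite{LN}, so $\dim X=\infty$.
\end{example}

\begin{example}
Let $\Delta_\pi$ be the diagonal of $\pi\times\pi$, and suppose that $a=\cd\,[\pi\times\pi:\Delta_\pi]$ is finite and positive. As in the proof of Proposition \ref{prop:stable}, the module $C_a/Z_a$ is a direct summand of $C_a$. All the modules $C_m$ are free over $\pi\times1$, so $\cd\,\pi\le a$ and $\cd\,(\pi\times\pi)\le2a$. Theorem \ref{thm:main}(1) then gives $\tc(\pi)\le a+1$, and $\tc(\pi)\le a$ unless $\cd\,(\pi\times\pi)=2a$. Thus the logarithmic excess does not occur for diagonal inclusions.
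\end{example}

\begin{remark}
The proof of Theorem \ref{thm:main}(1) does not use the transitivity of $G/H$. It applies equally to a family of subgroups, with the Adamson dimension of \cite{GLMP} and the category of \cite{CLM,EM}.
\end{remark}

We do not claim that the subgroup $H$ in Theorem \ref{thm:main}(2) is finitely generated. It can be made geometrically finite at a small cost in dimension. In Lemma \ref{lem:KT}, apply the Kan--Thurston theorem to the $d$-skeleton of $BQ$ alone and then multiply by an $a$-torus. The product of that skeleton with the torus contains the $d$-skeleton of $B(Q\times\Gamma)$, so the proof goes through. Now $\Lambda=\pi_1T\times\Gamma$, and the groups $H_{n,p}$ have finite index in $\pi_1T$. The resulting $G$ and $H$ are both geometrically finite, with $\cd\,[G:H]\le a$, $\cd\,G\le b(a,n)+1+a$ and $\secat(H\hookrightarrow G)>n$. We do not know whether the extra summand $a$ can be removed for such pairs.

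\end{document}
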